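# The Dunajski–Eastwood obstructions to metrisability follow from an associative law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunajski and Eastwood found explicit tensors, polynomial in the projective Weyl curvature, that obstruct the metrisability of a three-dimensional projective structure. Their proof relies on computer algebra. We give a short proof by hand, in every signature. The Weyl curvature is a commutative product on covectors, and the obstructions are combinations of traces of its multiplication operators. For a metric, this product is that of the Euler top, and it satisfies a modified associative law. All the obstructions then vanish by one trace computation and the $3\times3$ Cayley–Hamilton theorem. The argument also expresses them in terms of the quadratic obstruction, which answers a question of Dunajski and Eastwood.

## 1. The theorem

Let $\nabla$ be a torsion-free connection on a $3$-manifold. Its curvature, defined by $[\nabla_a,\nabla_b]X^c=R_{ab}{}^c{}_dX^d$, decomposes uniquely as
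$$
R_{ab}{}^c{}_d=W_{ab}{}^c{}_d+\delta_a^c\mathrm P_{bd}-\delta_b^c\mathrm P_{ad}-2\mathrm P_{[ab]}\delta_d^c, \tag{1}
$$
with $W$ trace-free. The Weyl tensor $W$ depends only on the projective class of $\nabla$, that is, on its unparametrised geodesics. The class is *metrisable* if it contains the Levi-Civita connection of a metric of any signature.

Choose a local volume form $\epsilon_{abc}$, with dual normalised by $\epsilon^{abc}\epsilon_{abc}=6$, and put
$$
V^{ab}{}_c=\epsilon^{dea}W_{de}{}^b{}_c .
$$
The identities $W_{ab}{}^a{}_d=0$ and $W_{[ab}{}^c{}_{d]}=0$ say that $V$ is symmetric in $ab$ and trace-free. Writing $\bigodot$ for symmetrisation over the free indices, define
$$
\begin{aligned}
A&=\textstyle\bigodot V^{ap}{}_qV^{bq}{}_p, &
F&=\textstyle\bigodot V^{ab}{}_pV^{cd}{}_qV^{pr}{}_sV^{qs}{}_r,\\
B&=\textstyle\bigodot V^{ap}{}_qV^{bq}{}_rV^{cr}{}_p, &
J&=\textstyle\bigodot V^{ab}{}_pV^{cd}{}_qV^{pq}{}_rV^{er}{}_sV^{st}{}_uV^{fu}{}_t,\\
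C&=\textstyle\bigodot V^{ab}{}_pV^{pq}{}_rV^{cr}{}_q, &
K&=\textstyle\bigodot V^{ab}{}_pV^{cd}{}_qV^{ep}{}_rV^{fq}{}_sV^{rt}{}_uV^{su}{}_t,\\
D&=\textstyle\bigodot V^{ab}{}_pV^{pq}{}_rV^{cr}{}_sV^{ds}{}_q,\quad &
L&=\textstyle\bigodot V^{ab}{}_pV^{cd}{}_qV^{pq}{}_rV^{rs}{}_tV^{et}{}_uV^{fu}{}_s .
\end{aligned}
$$
We identify these tensors with polynomials in a covector $x$, so that $A=A^{ab}x_ax_b$, and so on. Symmetric products then become ordinary products. Set
$$
T=24J+12K-24L-24B^2-24C^2+40BC-24AD+6AF,
$$
$$
Q_{ab}{}^c=\epsilon_{pq(a}V^{pr}{}_{b)}V^{qc}{}_r,\qquad
S=\epsilon_{abc}V^{ap}{}_qV^{bq}{}_rV^{cr}{}_p .
$$

**Theorem** (Dunajski–Eastwood [3, Theorems 1.1–1.4]). *If the projective class of $\nabla$ is metrisable, then $T$, $Q$, $S$ and the five tensors*
$$
C-2B,\qquad F-2D,\qquad J-2L,\qquad 3J-2C^2,\qquad J-4K+4AD \tag{2}
$$
*vanish identically. For a general projective structure, none of them vanishes.*

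### Previous proofs

Dunajski and Eastwood give two routes to $T=0$.

The first partially prolongs the linear metrisability equation. This shows that a certain $6\times6$ determinant vanishes, an obstruction due to Bryant, Dunajski and Eastwood [2] (see also Nurowski [6]). Computer algebra then identifies this determinant with $T$.

The second expresses $V$ through the Ricci tensor and proves $Q=0$ by an index calculation. Further index calculations give $S=0$ and $C=2B$. The other four identities in (2), which are then needed for $T=0$, are checked by computer. So is the non-vanishing of those four tensors. The authors leave open whether all the tensors (2) can be written in terms of $Q$.

Eastwood [4] later recognised $Q=0$ as the Plücker relations for a pencil of conics, and used this to solve the metrisability problem for generic structures. That paper does not treat $T$ or (2). I know of no earlier proof of the whole theorem that avoids machine computation.

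### What is new

We observe that $Q=0$ is a modified associative law, and that the vanishing of all the other tensors follows from it in a few lines. One example, built around an idempotent, gives all the non-vanishing statements. The proof, in Section 2, uses no metrisability equation, prolongation, representation theory or computer, and it never expands a sextic in coordinates.

Section 3 answers the question about $Q$. The appendix, which the proof does not need, also establishes the determinant formula for $T$ by hand.

Two elementary devices come from [3] and are reproved here: the reduction to diagonal curvature by complexification, and the connection with prescribed Weyl tensor at a point. The law (∗) below is familiar in algebra. Fox [5] studies such laws, and invariant trace forms, under the name *projective associativity*. Its use here was suggested by the correspondence between pairs of conics and quartic algebras [1, 7]. No result from these works is assumed.

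## 2. Proof of the theorem

Fix a point and let $E$ be the cotangent space there. Regard $V$ as a commutative, generally non-associative, product on $E$:
$$
(xy)_c=V^{ab}{}_c\,x_ay_b .
$$
Let $m_x$ denote multiplication by $x$. Since $V$ is trace-free, $\operatorname{tr}m_x=0$. Put
$$
\langle x,y\rangle=\tfrac12\operatorname{tr}(m_xm_y),\qquad t(x,y,z)=\operatorname{tr}(m_xm_ym_z).
$$
The first form is symmetric, though possibly degenerate. The second is invariant under cyclic permutations.

Write $x^2=xx$, $x^3=xx^2$, $x^4=xx^3$ and $u=x^2x^2$. In each of the definitions of $A,\dots,L$, the last two or three factors form a trace, and the preceding factors multiply copies of $x$. The definitions therefore read
$$
\begin{gathered}
A=2\langle x,x\rangle,\quad C=2\langle x^2,x\rangle,\quad F=2\langle x^2,x^2\rangle,\quad J=2\langle xu,x\rangle,\quad K=2\langle x^3,x^3\rangle,\\
B=t(x,x,x),\qquad D=t(x,x,x^2),\qquad L=t(x,u,x).
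\end{gathered} \tag{3}
$$
Likewise, in a basis $e_1,e_2,e_3$ of $E$ with $\epsilon_{123}=1$,
$$
S=3\,t(e_1,e_3,e_2)-3\,t(e_1,e_2,e_3). \tag{4}
$$

The proof rests on the law
$$
\boxed{\;(xy)z+\langle x,y\rangle z=x(yz)+\langle y,z\rangle x\;} \tag{$*$}
$$
for all $x,y,z\in E$. Equivalently, $N(x,y,z)=(xy)z+\langle x,y\rangle z$ is symmetric in all three arguments.

### Step 1. Metrisable structures satisfy (∗)

We may take $\nabla$ to be a Levi-Civita connection, so that $\mathrm P$ is symmetric. By (1),
$$
\epsilon^{dea}R_{de}{}^b{}_c=V^{ab}{}_c+2\epsilon^{bea}\mathrm P_{ec}.
$$
The last term is skew in $ab$, so $(x^2)_c=\epsilon^{dea}R_{de}{}^b{}_c\,x_ax_b$.

Complexify and choose an orthonormal basis. The tensor $R_{debc}$ is skew in each pair of indices and symmetric under exchange of the pairs. Hence $\epsilon^{dea}R_{debc}=G^{af}\epsilon_{fbc}$ for a symmetric matrix $G$. Absorbing the constant $\epsilon_{123}$ into $G$, we obtain the vector field of the Euler top:
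$$
x^2=Gx\times x .
$$

For the commutative product with these squares, (∗) is a polynomial identity in the entries of $G$. It therefore suffices to prove it for real symmetric $G$. After a rotation, we may assume that $G$ is diagonal. The product then has the form
$$
e_i^2=0,\qquad e_ie_j=\gamma_ke_k\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
$$
This table gives $\langle e_i,e_i\rangle=\gamma_j\gamma_k$ and $\langle e_i,e_j\rangle=0$. Consequently
$$
N(e_i,e_j,e_k)=0,\qquad N(e_i,e_i,e_j)=\gamma_j\gamma_ke_j=N(e_i,e_j,e_i)=N(e_j,e_i,e_i).
$$
So $N$ is symmetric, which is (∗).

### Step 2. The law (∗) makes $S$, $T$ and the tensors (2) vanish

As an identity between operators, (∗) says
$$
m_{xy}+\langle x,y\rangle I=m_xm_y+\langle y,\cdot\,\rangle\,x .
$$
Compose with the trace-free operator $m_z$ and take the trace:
$$
2\langle xy,z\rangle=t(x,y,z)+\langle zx,y\rangle .
$$
Thus $f(x,y,z)=\langle xy,z\rangle-t(x,y,z)$ satisfies $f(z,x,y)=2f(x,y,z)$. Three cyclic shifts give $f=8f$, so
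$$
\langle xy,z\rangle=t(x,y,z). \tag{5}
$$
In particular, $t$ is totally symmetric. From (3), (4) and (5) we read off
$$
S=0,\qquad C=2B,\qquad F=2D,\qquad J=2L .
$$

The Cayley–Hamilton theorem for the trace-free $3\times3$ matrix $m_x$ says that $m_x^3=\frac12Am_x+\frac13BI$. Applying this to $x$ gives
$$
x^4=\tfrac12Ax^2+\tfrac13Bx. \tag{6}
$$
The law (∗) for the triple $(x,x,x^2)$ is $u+\frac12Ax^2=x^4+Bx$. Hence $u=\frac43Bx$. By (3), (5) and (6),
$$
J=2\,t(x,u,x)=\tfrac83B^2,\qquad K=2\langle x^4,x^2\rangle=AD+\tfrac23B^2 .
$$
Therefore $3J=2C^2$ and $J=4K-4AD$, so all five tensors (2) vanish. Finally, substitution gives
$$
T=(64+8-32-24-96+80)B^2+(12-24+12)AD=0 .
$$

### Step 3. The law (∗) is equivalent to $Q=0$

Let $V$ be any symmetric trace-free tensor. The failure of (∗) is measured by
$$
\big(N(y,z,x)-N(x,z,y)\big)_b=\Delta^{pqc}{}_b\,x_py_qz_c,
$$
where
$$
\Delta^{pqc}{}_b=V^{pr}{}_bV^{qc}{}_r-V^{qr}{}_bV^{pc}{}_r+\tfrac12\delta^p_bA^{qc}-\tfrac12\delta^q_bA^{pc}.
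$$
This is skew in $pq$, so it equals $\epsilon^{pqa}Z_{ab}{}^c$ with
$$
Z_{ab}{}^c=\epsilon_{pqa}V^{pr}{}_bV^{qc}{}_r+\tfrac12\epsilon_{bqa}A^{qc}.
$$
Now $\Delta^{pqc}{}_p=(0-1+\frac32-\frac12)A^{qc}=0$, which says that $Z$ is symmetric in $ab$. Its symmetric part is visibly $Q$. Thus
$$
\Delta^{pqc}{}_b=\epsilon^{pqa}Q_{ab}{}^c . \tag{7}
$$
Together, Steps 1–3 prove all the vanishing statements.

### Step 4. In general, none of the obstructions vanishes

Consider the commutative product
$$
e_1^2=e_1,\qquad e_1e_2=e_2,\qquad e_1e_3=-2e_3,\qquad e_2e_3=e_1,\qquad e_2^2=e_3^2=0 .
$$
The operators $m_i=m_{e_i}$ are trace-free, and
$$
m_1=\operatorname{diag}(1,1,-2),\qquad m_2m_3=\operatorname{diag}(-2,1,0),\qquad m_3m_2=\operatorname{diag}(1,0,-2).
$$
By (4), $S=3(5+1)=18$. Hence $Q\ne0$, by Steps 2 and 3.

At $x=e_1$, every product of copies of $x$ equals $x$. So (3) gives
$$
A=C=F=J=K=\operatorname{tr}m_1^2=6,\qquad B=D=L=\operatorname{tr}m_1^3=-6 .
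$$
The five expressions (2) equal $18,\ 18,\ 18,\ -54,\ -162$, and $T=-1728$.

Each obstruction is thus a non-zero polynomial in $V$. All of them are therefore non-zero on a dense open subset of the space of symmetric trace-free tensors $V$.

It remains to see that every such $V$ comes from a connection. Put $W_{ab}{}^c{}_d=\frac12\epsilon_{abe}V^{ec}{}_d$. This tensor is trace-free and satisfies $W_{[ab}{}^c{}_{d]}=0$. In coordinates $\xi^a$, take the torsion-free connection
$$
\nabla_bX^c=\partial_bX^c+\tfrac13\xi^a\,(W_{ab}{}^c{}_d+W_{ad}{}^c{}_b)X^d .
$$
Its curvature at the origin is $\frac13(2W_{ab}{}^c{}_d+W_{ad}{}^c{}_b-W_{bd}{}^c{}_a)=W_{ab}{}^c{}_d$, as required. This completes the proof. ∎

## 3. The obstructions in terms of $Q$

The following answers the question raised in [3] after the proof of Theorem 1.2.

**Corollary.** *Each of $S$, $T$ and the five tensors (2) is a linear combination of contractions of $Q$ with copies of $V$ and $\epsilon$. In particular, their components lie in the ideal generated by the components of $Q$.*

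*Proof.* By (7), the law (∗) holds for every $V$ up to an error that is a contraction of $\epsilon$ with $Q$. Repeat Step 2, keeping this error. That step uses the Cayley–Hamilton identity, which holds for every $V$. Otherwise it only substitutes products for variables, multiplies, takes traces and forms rational linear combinations. Each of these operations preserves the stated form of the error. ∎

Membership of the ideal can also be deduced from the theorem itself, using Eastwood's description of $Q$ in [4] and the fact that the Plücker relations generate the ideal of the Grassmannian. The argument above is direct and constructive.

## Appendix. The determinant formula

For $x\in E$, define an endomorphism $\Phi_x$ of the six-dimensional space of symmetric bilinear forms on $E$ by
$$
(\Phi_x\sigma)(y,z)=\sigma(xy,z)+\sigma(xz,y)+\sigma(yz,x).
$$
This is three times the map $\sigma^{bc}\mapsto x_aV^{(ab}{}_d\sigma^{c)d}$, whose determinant is identified with $T$ by computer in [3].

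**Proposition.** *For every symmetric trace-free $V$ and every $x$, we have $T=8\det\Phi_x$.*

*Proof.* Both sides are polynomial in $(V,x)$. We may therefore assume that $e_1=x$, $e_2=x^2$, $e_3=x^3$ form a basis. This Zariski-open condition is non-empty: take $e_1^2=e_2$, $e_1e_2=e_3$ and all other products zero.

Write $A=2p$, $B=3q$, $u=e_2^2$, $v=e_2e_3$ and $w=e_3^2$. Equation (6) holds for every $V$, so
$$
m_1=\begin{pmatrix}0&0&q\\1&0&p\\0&1&0\end{pmatrix},\qquad
m_2=\begin{pmatrix}0&u_1&v_1\\0&u_2&v_2\\1&u_3&v_3\end{pmatrix},\qquad
m_3=\begin{pmatrix}q&v_1&w_1\\p&v_2&w_2\\0&v_3&w_3\end{pmatrix}.
$$
These are trace-free, so $v_3=-u_2$ and $v_2=-q-w_3$. In the coordinates $\sigma_{11},\sigma_{12},\sigma_{13},\sigma_{22},\sigma_{23},\sigma_{33}$, where $\sigma_{ij}=\sigma(e_i,e_j)$,
$$
\Phi_x=\begin{pmatrix}
0&3&0&0&0&0\\
0&0&2&1&0&0\\
2q&2p&0&0&1&0\\
u_1&u_2&u_3&0&2&0\\
v_1&v_2+q&v_3&p&0&1\\
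w_1&w_2&w_3+2q&0&2p&0
\end{pmatrix}.
$$
Expand along the sixth column, then the fourth column, then the first row:
$$
\tfrac13\det\Phi_x=
\begin{vmatrix}2q&0&1\\u_1&u_3&2\\w_1&w_3+2q&2p\end{vmatrix}
=(u_1-4q)(w_3+2q)-u_3(w_1-4pq). \tag{8}
$$

Put $s=u_1+pu_3$, so that $xu=qu_3e_1+se_2+u_2e_3$. The traces in (3) are
$$
\begin{aligned}
C&=s-w_3, & J&=2pqu_3+s(s-w_3)+u_2(v_1-pu_2+w_2),\\
D&=qu_3+v_1, & K&=2(q^2+qw_3+w_3^2+pv_1-u_2w_2),\\
F&=2(u_2^2+v_1-qu_3-u_3w_3),\quad & L&=3qu_1+u_2v_1+u_3w_1 .
\end{aligned}
$$
Hence $T/24$ is the sum of the three quantities
$$
\begin{aligned}
J+\tfrac12K-L-C^2&=sw_3+2pqu_3-pu_2^2+pv_1+q^2+qw_3-3qu_1-u_3w_1,\\
\tfrac53BC-B^2&=5q(s-w_3)-9q^2,\\
\tfrac14AF-AD&=p(u_2^2-v_1-3qu_3-u_3w_3).
\end{aligned}
$$
Their sum is $u_1w_3+2qu_1-4qw_3-8q^2-u_3w_1+4pqu_3$, which is the right side of (8). ∎
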